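\documentclass{article}
\usepackage[scale=0.8]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[theor]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\cvf}{\overset{*}{\rightharpoonup}}

\title{A short proof of the mean-field limit for Riesz interaction gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a short proof of Duerinckx's theorem~\cite{D} on the mean-field limit for gradient flows of particles with Riesz interactions in dimensions $1$ and $2$. We keep the modulated energy, but replace the commutator inequality for point configurations, which is the technical heart of the method, by Fatou's lemma. The continuum estimate that remains follows from a change of variables. In the logarithmic case, we also show that the convergence of the energy requires a condition on distant particles, which we identify exactly.

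\bigskip
\section{Introduction}

Consider $N$ particles in $\R^d$ with interaction energy
\[H_N(x_1,\ldots,x_N):=\sum_{i\ne j}g(x_i-x_j),\qquad
g(x):=\begin{cases}s^{-1}|x|^{-s},&\text{if $0<s<d$};\\-\log|x|,&\text{if $s=0$}.\end{cases}\]
Starting from distinct positions $x_{i,N}^\circ$, they follow the gradient flow\footnote{Multiplying $g$ by a positive constant only rescales time. The right-hand side of~\eqref{eq:ode} equals $-\frac1{2N}\nabla_iH_N$. This is the normalization that matches~\eqref{eq:pde} and that is used in the computations of~\cite{D}, although the prefactor is printed there as $\frac1N$.}
\begin{equation}\label{eq:ode}
\partial_tx_{i,N}^t=-\frac1N\sum_{j:j\ne i}\nabla g(x_{i,N}^t-x_{j,N}^t),\qquad i=1,\ldots,N.
\end{equation}
The flow is global and free of collisions, because $H_N$ is nonincreasing and, when $s=0$, the sum $\sum_i|x_{i,N}^t|^2$ grows linearly. The mean-field problem is to show that the empirical measures $\mu_N^t:=\frac1N\sum_i\delta_{x_{i,N}^t}$ converge to a solution of the fractional porous medium equation
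\begin{equation}\label{eq:pde}
\partial_t\mu^t=\Div(\mu^t\,\nabla g\ast\mu^t),\qquad\mu^t|_{t=0}=\mu^\circ.
\end{equation}
A weak solution on $[0,T]$ is a density $\mu\in L^1([0,T]\times\R^d)$, with $g\ast\mu\in L^1([0,T];W^{1,1}_\loc(\R^d))$ and $\mu\nabla g\ast\mu\in L^1([0,T]\times\R^d)$, that satisfies~\eqref{eq:pde} in the sense of distributions. Densities are understood to be nonnegative, as they are in the uniqueness argument of~\cite{D}.

Schochet's compactness argument~\cite{Sch} gives convergence along subsequences for $s=0$. Hauray~\cite{H} treated the range $s<d-2$, and Berman and \"Onnheim~\cite{BO} the case $d=1$. Duerinckx~\cite{D} reached $0\le s<1$ in dimension $2$ by adapting Serfaty's modulated energy method~\cite{S17}. His proof combines the Caffarelli--Silvestre extension, a stress-energy tensor, a smearing of the charges, and a ball construction. Serfaty~\cite{S20} then covered all $0\vee(d-2)\le s<d$ by proving a commutator inequality valid for every configuration of $N$ points. That inequality has since been reproved and sharpened, either by smearing the charges~\cite{NRS,RS} or by designing a suitable truncation of the kernel~\cite{BJW,HRS}, combined in~\cite{HRS} with Kato--Ponce estimates. Inequalities of this type also underlie the recent works~\cite{JQWZ,LR}, while~\cite{NS} develops a different, multiscale method. The survey~\cite[Section~2]{R} singles out the passage from continuous distributions to point charges, called renormalization, as the most technical step in the proof of the commutator inequality.

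The purpose of this note is to show that this step can be omitted. We need no comparison between the commutator and the modulated energy at fixed $N$, and no extension, stress-energy tensor or ball construction. The only harmonic analysis used is Plancherel's theorem.

\begin{theor}\label{th:main}
Let $d\in\{1,2\}$ and $0\le s<1$. Let $\mu^\circ\in\Pc(\R^d)$, with $\int\log(2+|x|)\,d\mu^\circ<\infty$ if $s=0$. Suppose that~\eqref{eq:pde} has a weak solution $\mu\in L^\infty([0,T];C^\sigma(\R^d))$, where $T>0$ and $\sigma>2-d+s$. Suppose that $\mu_N^\circ\cvf\mu^\circ$ and that
\begin{equation}\label{eq:energy}
\lim_{N\uparrow\infty}\frac1{N^2}H_N(x_{1,N}^t,\ldots,x_{N,N}^t)=\iint g(x-y)\,d\mu^t(x)d\mu^t(y)<\infty
\end{equation}
holds at $t=0$. Then:
\begin{enumerate}[(i)]
\item $\mu$ is the only weak solution of~\eqref{eq:pde} in $L^\infty([0,T];L^\infty(\R^d))$.
\item $\mu_N^t\cvf\mu^t$ for all $t\in[0,T]$.
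\item If $s>0$, then~\eqref{eq:energy} holds for all $t\in[0,T]$. If $s=0$, it holds at any given $t\in(0,T]$ if and only if
\begin{equation}\label{eq:tail}
\lim_{N\uparrow\infty}\int\log(2+|x|)\,d\mu_N^\circ=\int\log(2+|x|)\,d\mu^\circ.
\end{equation}
\end{enumerate}
\end{theor}

\begin{rems}\label{rem}$ $
\begin{enumerate}[(a)]
\item This is~\cite[Theorem~1.1]{D} with one necessary correction. For $s=0$, the convergence~\eqref{eq:energy} is asserted there without~\eqref{eq:tail}. That condition is used implicitly to make the initial modulated energy tend to $0$, and it does not follow from the other assumptions. Indeed, let $d=2$ and let $\mu^\circ$ be smooth and supported in the unit ball, so that a regular solution exists~\cite{LZ}. Sample $N-3$ points independently from $\mu^\circ$. Add two points in $\{2\le|x|\le3\}$ at distance $e^{-N^2}$ from each other, and one point with $|x|=e^N$. The close pair contributes $2+o(1)$ to $N^{-2}H_N$ and the distant point contributes $-2+o(1)$. Almost surely, all the assumptions of the theorem hold and~\eqref{eq:tail} fails. By~(iii), \eqref{eq:energy} then fails at every $t>0$.
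\item The additional assumption $\nabla\mu\in L^\infty([0,T];L^p)$ made in~\cite{D} for $s=0$, $d=1$ is not needed. For $s=0$, our proof does not use the assumption on the initial energy either. For $s>0$, the proof of~(ii) and~(iii) applies unchanged in every dimension to the range $d-2\le s<d$ of~\cite{S20}.
\item Like the statement, the proof is qualitative. It does not give the rates of convergence obtained in~\cite[Remark~1.2(b)]{D} and~\cite{S20,RS,HRS}.
\end{enumerate}
\end{rems}

\medskip
\noindent{\bf Notation.}
For a symmetric kernel $K$, a signed measure $f$ and a vector field $v$, we set
\[Q(K,f):=\iint_{x\ne y}K(x,y)\,df(x)df(y),\qquad k_v(x,y):=(v(x)-v(y))\cdot\nabla g(x-y).\]
An even function on $\R^d$ is viewed as a kernel in $x-y$, so that $N^{-2}H_N=Q(g,\mu_N)$. If $v$ is $L$-Lipschitz, then $|k_v(x,y)|\le L|x-y|^{-s}$. We write $g_+:=g\vee0$, with $g(0):=+\infty$. When probability measures converge weakly-$*$ to a probability measure, we freely test against bounded continuous functions. We fix a radially nonincreasing cut-off $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and a standard even mollifier $\rho_\delta$ supported in $B_\delta$. Constants $c,C>0$, and those implicit in $\lesssim$, may depend on the data of the theorem, but not on $N$, $t$ or auxiliary parameters.

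\section{Proof of Theorem~\ref{th:main}}

\subsection{Strategy of the proof}

Let $f_N^t:=\mu_N^t-\mu^t$, and let $u^t:=-\nabla g\ast\mu^t$ be the limiting velocity. The modulated energy $\Ec_N(t):=Q(g,f_N^t)$ satisfies $\partial_t\Ec_N\le Q(k_{u^t},f_N^t)$. For any constant $\Lambda$, this integrates to
\begin{equation}\label{eq:key}
e^{-\Lambda t}\Ec_N(t)+\int_0^te^{-\Lambda\tau}Q(K^\tau,f_N^\tau)\,d\tau\le\Ec_N(0),\qquad K^\tau:=\Lambda g-k_{u^\tau}.
\end{equation}
The idea is to regard $K^\tau$ as an interaction kernel in its own right. For $s>0$ and $\Lambda$ large, it shares two properties with $g$: it is \emph{pointwise positive} and it is \emph{positive definite}. The first makes $Q(K^\tau,f_N^\tau)$ lower semicontinuous as $N\uparrow\infty$. The second makes the limiting value nonnegative, whatever the limit of $\mu_N^\tau$ may be. By Fatou's lemma, the integral in~\eqref{eq:key} can therefore be dropped in the limit.

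This is carried out in Sections~\ref{sec:dual}--\ref{sec:gronwall}. Section~\ref{sec:log} adapts the argument to the logarithm, which is not bounded below, and Section~\ref{sec:unique} proves uniqueness.

Several ingredients are known, although we prove all of them. The derivative of $\Ec_N$ is computed in~\cite{D,S20}, and the classical semicontinuity argument appears for $K=g$ in~\cite[Lemma~2.6]{D}. The pointwise bound on $k_v$ is used at short distances in~\cite{S20,BJW,NRS}. Letting the loss of energy in a weak limit absorb the concentration of the nonlinear term is the principle behind weak-strong uniqueness for measure-valued solutions~\cite{BDS}; see~\cite{C} for a recent Euler--Riesz version.

\subsection{Dual representation of the energy}\label{sec:dual}

Call a finite signed measure $f$ \emph{admissible} if $f(\R^d)=0$ and $\iint|g(x-y)|\,d|f|(x)d|f|(y)<\infty$. In particular, $f$ has no atoms. Estimate~(ii) below is known for regular $f$; see the proof of~\cite[Lemma~2.2]{D} and~\cite[Proposition~3.1]{NRS}. As in~\cite{LS}, we view its left-hand side as a variation of the energy under transport. We then bound this variation by duality.

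\begin{lem}[Positive definiteness]\label{lem:pos}
Let $f$ be admissible.
\begin{enumerate}[(i)]
\item We have $Q(g,f)\ge0$, with equality only if $f=0$.
\item If $v$ is $L$-Lipschitz, then $Q(k_v,f)\le C_0L\,Q(g,f)$, where $C_0$ depends only on $d$ and $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $a:=(d-s)/2\in(0,1]$. We have $g(x)=c\int_0^\infty(e^{-m|x|^2}-\mathbf 1_{s=0}\,e^{-m})\,m^{s/2-1}dm$, where the sign of the integrand does not depend on $m$. Fubini's theorem and the Fourier transform of the Gaussian thus give the usual formula
\[Q(g,f)=c\int|\xi|^{-2a}|\hat f(\xi)|^2d\xi,\]
which proves~(i). For $\phi\in H^1\cap C_b(\R^d)$, define
\[[\phi]^2:=\int|\nabla\phi|^2\quad\text{if $a=1$},\qquad[\phi]^2:=\iint\frac{|\phi(x)-\phi(y)|^2}{|x-y|^{d+2a}}\,dxdy\quad\text{if $a<1$}.\]
By Plancherel's theorem, $[\phi]^2=c\int|\xi|^{2a}|\hat\phi|^2$, and therefore
\begin{equation}\label{eq:dual}
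Q(g,f)=c\,\sup\Big\{\Big(\int\phi\,df\Big)^2:\ \phi\in H^1\cap C_b(\R^d),\ [\phi]\le1\Big\}.
\end{equation}
Here ``$\ge$'' is the Cauchy--Schwarz inequality in Fourier space, applied to $\phi\ast\rho_\delta$ before letting $\delta\downarrow0$, and ``$\le$'' follows by testing with $\hat\phi\in C_c^\infty(\R^d\setminus\{0\})$.

For $0<\e L\le\frac12$, the map $\Phi(x):=x+\e v(x)$ is a bijection of $\R^d$ that multiplies distances by factors between $1-\e L$ and $1+\e L$. Changing variables, we see that composition with $\Phi$ preserves $H^1\cap C_b$ and that $[\phi\circ\Phi]^2\le(1+C_0\e L)[\phi]^2$. Applying~\eqref{eq:dual} to $f$ and to its push-forward $\Phi_\#f$, which is also admissible, we obtain
\[\iint g\big(x-y+\e(v(x)-v(y))\big)\,df(x)df(y)=Q(g,\Phi_\#f)\le(1+C_0\e L)\,Q(g,f).\]
Subtract $Q(g,f)$, divide by $\e$, and let $\e\downarrow0$. The difference quotients are dominated by $CL|x-y|^{-s}$, so~(ii) follows.
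\end{proof}

\subsection{Properties of the two flows}\label{sec:flows}

Any weak solution $\nu$ of~\eqref{eq:pde} has a weakly-$*$ continuous representative, which we always use. It satisfies, for all $t\in[0,T]$ and $\phi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:weak}
\int\phi\,d\nu^t=\int\phi\,d\mu^\circ-\int_0^t\!\!\int\nabla\phi\cdot(\nabla g\ast\nu^\tau)\,d\nu^\tau d\tau,
\end{equation}
and bounds in $L^\infty$ or $C^\sigma$ for almost every $t$ extend to every $t$. As the flux is integrable, we may test with $\phi\,\chi(\cdot/M)$ and let $M\uparrow\infty$. The choice $\phi=1$ shows that $\nu^t\in\Pc(\R^d)$. If $s=0$, the choice $\phi=\log(2+|x|^2)$ shows that the logarithmic moment of $\nu^t$ is bounded on $[0,T]$. Hence~\eqref{eq:weak} holds for all smooth $\phi$ with bounded gradient that are bounded or, if $s=0$, of logarithmic growth.

The H\"older regularity of $\mu$ is used only through the following standard fact.

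\begin{lem}\label{lem:lip}
There is $L<\infty$ such that $u^t$ is bounded by $L$ and $L$-Lipschitz for all $t\in[0,T]$.
\end{lem}

\begin{proof}
We may assume $\sigma<2$ and $\sigma\ne1$. The first and second derivatives of $(1-\chi)g$ are bounded, and $(\chi g)\ast\mu^t$ is bounded. By interpolation, it is enough to bound the Hessian of the latter function. Write $\chi g=\sum_{j\ge0}\gamma_j$ with $\gamma_j:=(\chi(2^j\cdot)-\chi(2^{j+1}\cdot))g$. Then $\nabla^2\gamma_j$ is supported in $B_{2^{1-j}}$, is bounded by $C(1+j)2^{j(s+2)}$, and integrates to zero against affine functions. Subtracting from $\mu^t$ its Taylor polynomial of degree $\lfloor\sigma\rfloor$ at $x$, we get $|\nabla^2\gamma_j\ast\mu^t(x)|\lesssim(1+j)2^{j(s+2-d-\sigma)}$, which is summable.
\end{proof}

For the particles, we symmetrize as in~\cite{Sch}. For any vector field $v$, equation~\eqref{eq:ode} gives
\begin{equation}\label{eq:sym}
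\frac1N\sum_iv(x_{i,N}^t)\cdot\partial_tx_{i,N}^t=-\frac12Q(k_v,\mu_N^t).
\end{equation}
The quantity $Q(|\cdot|^{-s},\mu_N^t)$ is bounded: this is trivial if $s=0$, and follows from the decay of the energy if $s>0$. Consequently, for all $\phi\in C^2(\R^d)$,
\begin{equation}\label{eq:hess}
\Big|\partial_t\int\phi\,d\mu_N^t\Big|\lesssim\|\nabla^2\phi\|_{L^\infty}.
\end{equation}
Taking $\phi=1-\chi(\cdot/M)$ with $M$ large shows that $(\mu_N^t)_N$ is tight for every $t\in[0,T]$.

\subsection{Two properties of the modulated energy}\label{sec:mod}

\begin{lem}[Time derivative]\label{lem:der}
Let $\nu^t=\mu_N^t$ or, if $d=2$, let $\nu$ be a bounded weak solution of~\eqref{eq:pde}. Set $f^t:=\nu^t-\mu^t$. Then $t\mapsto Q(g,f^t)$ is absolutely continuous, and $\partial_tQ(g,f^t)\le Q(k_{u^t},f^t)$ almost everywhere.
\end{lem}

\begin{proof}
In both cases, $\nu^t$ is transported by the velocity $b^t(x):=-\int_{y\ne x}\nabla g(x-y)\,d\nu^t(y)$. Moreover, $\int_{y\ne x}|x-y|^{-s-1}d\nu^t(y)$ is bounded for $t\in[0,T]$ and $x$ in the support of $\nu^t$. In the first case this is because $N$ is fixed and the particles do not collide; in the second it is because $s+1<d$. For any even $\psi$ that is allowed as a test function in~\eqref{eq:weak}, the product rule gives
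\begin{align}
\partial_t\iint\psi(x-y)\,df(x)df(y)&=2\int(\nabla\psi\ast f)\cdot(b\,d\nu-u\,d\mu)\label{eq:prod}\\
&=\iint(u(x)-u(y))\cdot\nabla\psi(x-y)\,df(x)df(y)+2\int(\nabla\psi\ast f)\cdot(b-u)\,d\nu.\nonumber
\end{align}
Take $\psi=g\ast\rho_\delta$, integrate in time, and let $\delta\downarrow0$. On the left, the diagonal contributes a constant, which cancels. The remaining part tends to $Q(g,f)$, since $\psi-g\to0$ in $L^1+L^\infty$ and pointwise away from $0$.

On the right, we have $\nabla\psi(0)=0$ and, by scaling, $|\nabla\psi(x)|\lesssim|x|^{-s-1}$ uniformly in $\delta$. Thus $\nabla\psi\ast\nu\to-b$ boundedly on the support of $\nu$, while $\nabla\psi\ast\mu=-u\ast\rho_\delta\to-u$ uniformly. The integrand of the double integral is dominated by $C|x-y|^{-s}\mathbf 1_{x\ne y}$. We obtain the integrated form of
\[\partial_tQ(g,f)=Q(k_u,f)-2\int|b-u|^2d\nu.\qedhere\]
\end{proof}

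\begin{lem}[Lower semicontinuity]\label{lem:lsc}
Fix $t\in[0,T]$. Let $K:\R^d\times\R^d\to(-\infty,+\infty]$ be symmetric and continuous, and assume that, for some $A\ge1$,
\begin{equation}\label{eq:comp}
A^{-1}g_+(x-y)-A\le K(x,y)\le A\,g_+(x-y)+A.
\end{equation}
\begin{enumerate}[(i)]
\item The function $\int K(\cdot,y)\,d\mu^t(y)$ is bounded and continuous, and $Q(K,f_N^t)\ge-CA$.
\item If, along a subsequence, $\mu_N^t\cvf\nu$ and $Q(K,f_N^t)\to q<\infty$, then $\iint g_+(x-y)\,d\nu(x)d\nu(y)<\infty$ and $Q(K,\nu-\mu^t)\le q$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mu^t$ is a bounded probability density and $g_+$ is integrable near $0$, the function in~(i) is bounded by $CA$. For the same reason, it is the uniform limit of the continuous functions $\int(K\wedge M)(\cdot,y)\,d\mu^t(y)$ as $M\uparrow\infty$. The lower bound in~(i) follows from the expansion
\begin{equation}\label{eq:expand}
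Q(K,f_N^t)=Q(K,\mu_N^t)-2\iint K\,d\mu_N^td\mu^t+Q(K,\mu^t).
\end{equation}
In~(ii), we have $\nu\in\Pc(\R^d)$ by tightness, and the middle term of~\eqref{eq:expand} converges by~(i). For the first term, we use
\[Q(K,\mu_N^t)\ge\iint(K\wedge M)\,d\mu_N^td\mu_N^t-\frac MN.\]
Letting $N\uparrow\infty$ and then $M\uparrow\infty$, we find $\iint K\,d\nu d\nu\le\lim_NQ(K,\mu_N^t)<\infty$. Both claims follow.
\end{proof}

\subsection{Gronwall argument and Fatou's lemma}\label{sec:gronwall}

From now on we fix $\Lambda:=1+(C_0+s)L$.

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)--(iii) for $s>0$]
Lemma~\ref{lem:der} gives~\eqref{eq:key}. Since $|k_{u^\tau}|\le sLg$, the kernel $K^\tau=\Lambda g-k_{u^\tau}$, set equal to $+\infty$ on the diagonal, satisfies $g\le K^\tau\le2\Lambda g$. So Lemma~\ref{lem:lsc} applies to it. We claim that
\begin{equation}\label{eq:liminf}
\liminf_{N\uparrow\infty}Q(K^\tau,f_N^\tau)\ge0\qquad\text{for every $\tau\in[0,T]$}.
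\end{equation}
Suppose that this lower limit $q$ is finite. By tightness, it is attained along a subsequence on which $\mu_N^\tau$ converges to some $\nu$. By Lemma~\ref{lem:lsc}(ii), the measure $f:=\nu-\mu^\tau$ is admissible and
\[q\ge\Lambda Q(g,f)-Q(k_{u^\tau},f).\]
The right-hand side is nonnegative by Lemma~\ref{lem:pos}, which proves~\eqref{eq:liminf}.

By~\eqref{eq:expand} and Lemma~\ref{lem:lsc}(i), at any time $t$ at which $\mu_N^t\cvf\mu^t$, the convergence~\eqref{eq:energy} is equivalent to $\Ec_N(t)\to0$. In particular $\Ec_N(0)\to0$. The integrand in~\eqref{eq:key} is uniformly bounded below by Lemma~\ref{lem:lsc}(i), so Fatou's lemma and~\eqref{eq:liminf} yield
\[\limsup_{N\uparrow\infty}\Ec_N(t)\le0\qquad\text{for all $t\in[0,T]$}.\]
Every subsequence thus has a further subsequence along which $\mu_N^t\cvf\nu$ and $\Ec_N(t)\to q\le0$. Lemma~\ref{lem:lsc}(ii) with $K=g$ shows that $\nu-\mu^t$ is admissible and that $Q(g,\nu-\mu^t)\le q$. By Lemma~\ref{lem:pos}(i), we conclude that $\nu=\mu^t$ and $q=0$.
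\end{proof}

\subsection{The logarithmic case}\label{sec:log}

Let $s=0$. We run the same argument with a kernel that is bounded below. For $R\ge1$, set
\[\ell_R(x):=\tfrac12\log(1+|x|^2/R^2),\qquad G_R(x):=g(x)+\ell_R(x)=\tfrac12\log(|x|^{-2}+R^{-2}),\qquad\e_R:=\frac1R+\int\ell_R\,d\mu^\circ.\]
Then $g_+-\log R\le G_R\le g_++1$, and $\e_R\to0$ as $R\uparrow\infty$. We also have
\[|\nabla\ell_R|\le R^{-1},\qquad|\nabla^2\ell_R|\lesssim R^{-2},\qquad\ell_R(x\pm y)\le2\ell_R(x)+2\ell_R(y).\]
Two estimates show that adding $\ell_R$ is harmless. First, take $\psi=\ell_R$ in~\eqref{eq:prod}, and bound the particle term by~\eqref{eq:hess} and the other term by Lemma~\ref{lem:lip}. Arguing in the same way for $\mu_N^t$ alone, we get
\begin{equation}\label{eq:slow}
|\partial_tQ(\ell_R,f_N^t)|+|\partial_tQ(\ell_R,\mu_N^t)|\lesssim R^{-1}.
\end{equation}
Second, any limit point $\nu$ of $(\mu_N^t)_N$ satisfies
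\begin{equation}\label{eq:small}
\int\ell_R\,d(\nu+\mu^t)\lesssim\e_R,\qquad\text{and hence}\qquad|Q(\ell_R,\nu-\mu^t)|+Q(\ell_R,\mu^t)\lesssim\e_R.
\end{equation}
For $\mu^t$ this follows from~\eqref{eq:weak}. For $\nu$, integrate~\eqref{eq:hess} with $\phi=\ell_R\,\chi(\cdot/M)$, and let $N\uparrow\infty$ and then $M\uparrow\infty$. In particular $\nu$ has a finite logarithmic moment, so $\nu-\mu^t$ is admissible in the situation of Lemma~\ref{lem:lsc}(ii).

We also need a starting time for the Gronwall argument. If~\eqref{eq:tail} holds, the assumption on the initial energy allows us to take $t_N=0$ in the next lemma. The proof below serves to cover the remaining initial data, such as those of Remark~\ref{rem}(a).

\begin{lem}[Initial layer]\label{lem:layer}
There are times $t_N\to0$ such that $Q(G_R,f_N^{t_N})\to0$ for every $R\ge1$.
\end{lem}

\begin{proof}
Set $D(t):=\frac1N\sum_i|\partial_tx_{i,N}^t|^2$, and let $p^t(r):=Q(\mathbf 1_{B_r},\mu_N^t)$ be the proportion of pairs at distance less than $r$. Apply~\eqref{eq:sym} with $v(x)$ the projection of $x-z$ onto $\overline{B_r}$. This field is monotone, so $-k_v\ge0$. Moreover $-k_v=1$ on $B(z,r)^2$, and $|v|\le r$. If $B(z,r)$ contains $n$ particles, we deduce $n(n-1)\le2N^2rD^{1/2}$. Centering the ball at each particle in turn gives
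\begin{equation}\label{eq:pairs}
p^t(r)\le(2r)^{1/2}D(t)^{1/4}.
\end{equation}
By~\eqref{eq:pairs}, \eqref{eq:slow} and the identity $\partial_tQ(g,\mu_N^t)=-2D$, the function $E(t):=Q(G_1,\mu_N^t)$ satisfies
\[0\le E=\int_0^\infty\frac{p^t(r)\,dr}{r(1+r^2)}\lesssim D^{1/4},\qquad\partial_tE\le-2D+C.\]
It follows that, for $\tau$ small enough independently of $N$, we have $D\le\tau^{-2}$ somewhere in $[0,\tau]$. Otherwise $\partial_tE\le-D\le-cE^4$ on $[0,\tau]$, which gives $E(\tau/2)\lesssim\tau^{-1/3}$ and then $E(\tau)\le C\tau^{-1/3}-(2\tau)^{-1}<0$.

Let $\tau_N:=\sup\{\int\phi\,d(\mu_N^\circ-\mu^\circ):\|\phi\|_{C^2}\le1\}$, which is positive and tends to $0$. For large $N$, pick $t_N\le\tau_N$ with $D(t_N)\le\tau_N^{-2}$, and write $p:=p^{t_N}$. Testing~\eqref{eq:hess} with $\chi((\cdot-z)/r)$, and using that $\mu^\circ$ is bounded, we find for $r\le1$
\[p(r)\le\sup_z\mu_N^{t_N}(B(z,r))\lesssim r+\tau_Nr^{-2}.\]
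Hence $p(r)\lesssim r$ for $r\ge\tau_N^{1/3}$. For smaller $r$, we have $p(r)^3\lesssim\tau_N$ by monotonicity, and $p(r)^2\lesssim r/\tau_N$ by~\eqref{eq:pairs}. In both cases $p(r)\lesssim r^{1/5}$.

This bound and the boundedness of $\mu$ imply that $Q((G_R-M)_+,f_N^{t_N})\to0$ as $M\uparrow\infty$, uniformly in large $N$. For fixed $M$, we have $Q(G_R\wedge M,f_N^{t_N})\to0$, because both $\mu_N^{t_N}$ and $\mu^{t_N}$ converge to $\mu^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)--(iii) for $s=0$]
Fix $t\in(0,T]$.

\medskip\noindent{\it Step~1: Convergence of the empirical measures.}
We now take $K^\tau:=\Lambda G_R-k_{u^\tau}$. Since $|k_{u^\tau}|\le L$, this kernel satisfies~\eqref{eq:comp} for each fixed $R$. By Lemma~\ref{lem:der}, \eqref{eq:slow} and Lemma~\ref{lem:layer}, inequality~\eqref{eq:key} becomes
\[e^{-\Lambda t}Q(G_R,f_N^t)+\int_{t_N}^te^{-\Lambda\tau}Q(K^\tau,f_N^\tau)\,d\tau\le CR^{-1}+o(1)\qquad\text{as $N\uparrow\infty$}.\]
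In the proof of~\eqref{eq:liminf}, the only new term is $\Lambda Q(\ell_R,f)$. By~\eqref{eq:small}, we thus have $\liminf_NQ(K^\tau,f_N^\tau)\ge-C\e_R$, and Fatou's lemma gives
\begin{equation}\label{eq:logconcl}
\limsup_{N\uparrow\infty}Q(G_R,f_N^t)\le C\e_R.
\end{equation}
For any limit point $\nu$ of $(\mu_N^t)_N$, Lemma~\ref{lem:lsc}(ii) and~\eqref{eq:small} now show that $\nu-\mu^t$ is admissible and that $Q(g,\nu-\mu^t)\le C\e_R$. Letting $R\uparrow\infty$, we get $\nu=\mu^t$ from Lemma~\ref{lem:pos}(i). This proves~(ii).

\medskip\noindent{\it Step~2: Convergence of the energy.}
By Step~1 and Lemma~\ref{lem:lsc}(ii), we have $\liminf_NQ(G_R,f_N^t)\ge0$. By~\eqref{eq:expand}, we also have $Q(G_R,f_N^t)=Q(G_R,\mu_N^t)-Q(G_R,\mu^t)+o(1)$. Combining these facts with~\eqref{eq:logconcl}, \eqref{eq:slow} and~\eqref{eq:small}, we obtain
\[\limsup_{N\uparrow\infty}\big|Q(g,\mu_N^t)-Q(g,\mu^t)+Q(\ell_R,\mu_N^\circ)\big|\lesssim\e_R.\]
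So~\eqref{eq:energy} holds if and only if $\lim_R\limsup_NQ(\ell_R,\mu_N^\circ)=0$. Let $B$ be a ball with $\mu_N^\circ(B)\ge\frac12$ for all $N$. The inequality $\ell_R(x\pm y)\le2\ell_R(x)+2\ell_R(y)$ gives
\[\tfrac14Q(\ell_R,\mu_N^\circ)\le\int\ell_R\,d\mu_N^\circ\le4Q(\ell_R,\mu_N^\circ)+2\sup_B\ell_R.\]
The condition is therefore equivalent to $\lim_R\limsup_N\int\ell_R\,d\mu_N^\circ=0$. Since $\ell_R-\log(2+|\cdot|)$ is bounded and continuous for each $R$, this is in turn equivalent to~\eqref{eq:tail}.
\end{proof}

\subsection{Uniqueness}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Let $\nu$ be a bounded weak solution of~\eqref{eq:pde}. By Section~\ref{sec:flows}, the measure $f^t:=\nu^t-\mu^t$ is admissible, and $f^0=0$. If $d=2$, Lemmas~\ref{lem:der} and~\ref{lem:pos} give $\partial_tQ(g,f^t)\le C_0L\,Q(g,f^t)$, so that $f^t=0$.

If $d=1$, the definition of a weak solution does not provide a square-integrable velocity. We therefore avoid the energy identity and compare distribution functions, in the spirit of~\cite{BKM}. Set $W^t(x):=f^t((-\infty,x])$ and $J:=\nu\,(g\ast\nu)'-\mu\,(g\ast\mu)'\in L^1([0,T]\times\R)$. By~\eqref{eq:weak}, we have $W^t=\int_0^tJ^\tau d\tau$, and hence
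\begin{equation}\label{eq:W}
\int_\R(W^t)_+=\int_0^t\Big(\int_{\{W^\tau>0\}}J^\tau\Big)d\tau.
\end{equation}
Fix a time $\tau$ at which $J^\tau\in L^1$ and $g\ast\nu^\tau\in W^{1,1}_\loc$, and drop it from the notation. The function $W$ is Lipschitz, has bounded variation, and vanishes at infinity. For almost every $\e>0$, the level set $\{W=\e\}$ is thus finite, and $U:=\{W>\e\}$ is a finite union of bounded intervals. We claim that
\[\int_U\nu\,(g\ast\nu)'=\iint_{U\times U^c}g'(x-y)\,\nu(x)\nu(y)\,dxdy,\]
and likewise for $\mu$. With $g\ast\rho_\delta$ in place of $g$, this holds because the integral over $U\times U$ vanishes by oddness. The left-hand side passes to the limit since $\nu$ is bounded and $(g\ast\nu)'\in L^1_\loc$. The right-hand side does so by dominated convergence, since $|x-y|^{-s-1}$ is locally integrable on $U\times U^c$ for $s<1$.

Now write $\nu(x)\nu(y)-\mu(x)\mu(y)=\nu(x)W'(y)+W'(x)\mu(y)$, and integrate by parts in $y$ and in $x$, respectively. There are no boundary terms, because $W-\e$ vanishes on $\partial U$ and $g'$ vanishes at infinity. We find
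\[\int_UJ=\iint_{U\times U^c}g''(x-y)\Big(\nu(x)\big(W(y)-\e\big)-\big(W(x)-\e\big)\mu(y)\Big)\,dxdy\le0,\]
as $g''>0$ away from $0$ and $W(y)\le\e<W(x)$ on $U\times U^c$. Letting $\e\downarrow0$ and using~\eqref{eq:W}, we get $W^t\le0$. Exchanging the roles of $\nu$ and $\mu$ gives $W^t=0$.
\end{proof}

\end{document}
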